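\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb P}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\defect}{\operatorname{def}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\numberwithin{equation}{section}

\begin{document}

\title[Dual defect and torus actions]{Cayley decompositions, rational normal curves and the dual defect of varieties with a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dual defect of every complex projective variety with a linear torus action of complexity one, with no assumption on its singularities. The answer is the minimum of three terms, read off from a Gale dual of the weights and from the quotient curve. Two of the terms come from Cayley decompositions. The third has no toric counterpart, and is needed only when the logarithmic Gauss image of the curve is a rational normal curve. In arbitrary complexity we prove a formula of the same shape when the quotient is a linear space in general position. We also extend the Furukawa--Ito formula to all torus actions: it computes the part of the defect that lies along the orbits, and hence the whole defect when the quotient is not uniruled.
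\end{abstract}

\maketitle

\section{Introduction}

Let $X\subsetneq\CP^{n-1}$ be an irreducible complex variety and $X^\vee$ its projective dual. The {\em dual defect} of $X$ is
$$\defect(X)=\codim X^\vee-1 .$$
By biduality, a general tangent hyperplane touches $X$ along a linear space of dimension $\defect(X)$, its {\em contact locus} \cite[Chapter~1]{GKZ}.

Suppose that $X$ is stable under a torus acting linearly. In suitable coordinates the action is given by a homogeneous configuration $A=\{a_1,\dots,a_n\}\subset\Z^{d+1}$ of rank $d+1$, with repetitions allowed, and we may assume that no coordinate vanishes on $X$. A general orbit closure is then a copy of the toric variety $X_A$, and $\kappa=\dim X-d$ is the {\em complexity} of the action. Let $B=\{b_1,\dots,b_n\}\subset\Z^m$, $m=n-d-1$, be a Gale dual of $A$. The variety $X$ is determined by $B$ and by the quotient, a subvariety $Y\subset(\C^*)^m$ of dimension $\kappa$. Every pair $(B,Y)$ occurs.

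Earlier work on the defect is concentrated in three settings.
\begin{enumerate}
\item[i)] For smooth $X$ it is governed by adjunction theory \cite{BFS}. Flag varieties were treated by Knop and Menzel \cite{KM} and toric manifolds by Di Rocco \cite{Di}; see \cite{Fe} for recent progress.
\item[ii)] For $\kappa=0$, Dickenstein, Feichtner and Sturmfels \cite{DFS} computed it tropically. Building on \cite{CC,DFS,E}, Cattani and Dickenstein \cite{CD} showed that if $A$ is not a pyramid, then
\begin{equation}\label{eq:toric}
\defect(X_A)=m-1-\lambda(B),
\end{equation}
where $\lambda(B)$ is the maximal length of a non-splitting flag. Checa and Kaihnsa \cite{CK} extended such flags to resultants of vertical systems.
\item[iii)] Also for $\kappa=0$, Furukawa and Ito \cite{FI} expressed it through Cayley decompositions. In the Gale dual form of \cite{CD}, their result is
\begin{equation}\label{eq:FI}
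\lambda(B)=\min\sum_{j}(\dim L(B_j)-1).
\end{equation}
Here $L$ denotes linear span and the minimum is over the partitions of $B$ into nonempty parts with sum zero. Selyanin \cite{Se} has given a combinatorial proof.
\end{enumerate}

Our aim is to treat positive complexity with arbitrary singularities. We first show that the Furukawa--Ito maximum makes sense for any $X$. It gives a number $\theta(X)$, which we identify with the dimension of the intersection of a general contact locus with an orbit. In particular
\begin{equation}\label{eq:main1}
\theta(X)\le\defect(X)\le\theta(X)+\kappa ,
\end{equation}
and the first inequality is an equality if $Y$ is not uniruled. Here and below we use the harmless normalization (H) of Section~\ref{sec:vertical}.

The main result is an exact formula for $\kappa=1$. For a subspace $V\subset\C^m$ put
\begin{equation}\label{eq:mu}
\mu(B,V)=\min\Big\{\dim(V+L(B_0))-1+\sum_{j\ge1}(\dim L(B_j)-1)\Big\},
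\end{equation}
over the partitions $B=B_0\cup\dots\cup B_r$ into parts with sum zero, of which only $B_0$ may be empty. We write $B-B'$ for the configuration listing the vectors of $B$ and the negatives of those of $B'$. If $Y$ is a curve, let $B_Y\subset\Z^m$ be the list of the orders of its branches at infinity, and let $k$ be its maximum likelihood degree. We prove that
\begin{equation}\label{eq:main2}
\defect(X)=m-1-\min\big\{\lambda(B)+1,\ \mu(B,L(B_Y)),\ \lambda(B-B_Y)+k-1\big\}.
\end{equation}
The last term is smaller than the other two only if the logarithmic Gauss map identifies the normalized curve with a rational normal curve. It produces defective varieties whose weights have no nontrivial Cayley decomposition, which cannot happen in the toric case.

Finally, let $\kappa$ be arbitrary and let $Y$ be a linear space in general position in a subtorus of dimension $N$. This covers the general arrangement varieties of Hausen, Hische and Wrobel \cite{HHW}, in the embeddings induced from their ambient toric varieties. If $\Delta$ lists the $N+1$ coordinate directions of the subtorus, then
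\begin{equation}\label{eq:main3}
\defect(X)=m-1-\min\big\{\lambda(B)+\kappa,\ \mu(B,L(\Delta)),\ \lambda(B-\Delta)+N-1-\kappa\big\}.
\end{equation}
For an arbitrary uniruled quotient of dimension at least two we obtain only the bounds (\ref{eq:main1}).

Statements (\ref{eq:main1}), (\ref{eq:main2}) and (\ref{eq:main3}) are proved in Theorems~\ref{th:vertical}, \ref{th:curve} and \ref{th:linear}. Our starting point is the Horn--Kapranov parametrization \cite{Ka,DFS}, combined with the logarithmic Gauss map of $Y$ as studied in \cite{FK,Hu}. Section~\ref{sec:appl} contains applications to curve summands of $A$-discriminants and to horospherical varieties.

\section{Contact Loci and Cayley Decompositions: Proof of (\ref{eq:main1})}\label{sec:vertical}

In this section we parametrize $X^\vee$ and compute the part of a contact locus that lies in an orbit. We first fix the notation.

Let $T_A\subset(\C^*)^n$ be the image of $t\mapsto(t^{a_1},\dots,t^{a_n})$. It contains the scalars. We take the $b_i$ to be the rows of a matrix whose columns are a basis of $\ker_\Z A$. They generate $\Z^m$ and have sum zero, and
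$$\pi\colon(\C^*)^n\longrightarrow T=(\C^*)^m,\qquad \pi(p)=\prod_i p_i^{\,b_i},$$
is onto with kernel $T_A$. We identify $W=\ker_\C A\subset\C^n$ with the dual of $\ft=\operatorname{Lie}T=\C^m$, so that $x_i=\langle b_i,x\rangle$. Products and quotients of vectors are taken coordinatewise.

Let $\hat X$ be the affine cone over $X$ and $Y=\pi(\hat X\cap(\C^*)^n)$. For a smooth point $y\in Y$, let $\ft_y\subset\ft$ be the tangent space translated to the identity, and let $N_y\subset W$ be its annihilator. If $\pi(p)=y$, then $N_y$ is also the annihilator of $p^{-1}T_p\hat X$ in $\C^n$. So the linear forms tangent to $\hat X$ at $p$ are
\begin{equation}\label{eq:tangent}
f=x/p,\qquad x\in N_y .
\end{equation}

Unless stated otherwise we assume:
\begin{enumerate}
\item[(H)] no $b_i$ is zero, and the stabilizer of $Y$ in $T$ is finite.
\end{enumerate}
This loses nothing. The second condition is achieved by replacing $T_A$ with the largest diagonal torus preserving $\hat X$, which can only lower $\kappa$. If then $b_i=0$, the variety $X$ is a cone with vertex the $i$-th coordinate point, and deleting that coordinate lowers the defect by one.

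Consider the irreducible $m$-dimensional variety
$$\Lambda=\{(y,x): y\in Y_{\rm sm},\ x\in N_y\},$$
with its projection $\gamma\colon\Lambda\to W$. The degree of $\gamma$ is the {\em maximum likelihood degree} of $Y$. The next fact is standard, and we include the short proof.

\begin{lemma}\label{lem:dominant}
The map $\gamma$ is dominant, hence generically \'etale.
\end{lemma}

\begin{proof}
Let $W'$ be the closure of the image and $x\in W'$ a general point. As $\Lambda\subset T\times W$ is Lagrangian, the translated tangent space of $\gamma^{-1}(x)\subset T$ is everywhere $(T_xW')^\perp$. The components of this fibre are therefore open in cosets of a subtorus with that Lie algebra. There are only countably many subtori, so $T_xW'$ does not depend on $x$. Since $W'$ is a cone, it equals this linear space. Thus every $\ft_y$ contains $W'^\perp$, and (H) forces $W'=W$.
\end{proof}

For any configuration $B'$ of nonzero vectors in $\Z^m$ with sum zero, set
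$$h_{B'}(x)=\prod_{b\in B'}\langle b,x\rangle^{b}\in T,\qquad
G_{B'}(x)\,\xi=\sum_{b\in B'}\frac{\langle b,\xi\rangle}{\langle b,x\rangle}\,b .$$
Thus $h_{B'}$ is the Horn map, and the symmetric map $G_{B'}(x)\colon W\to\ft$ is its logarithmic differential. Note that $h_B$ is the restriction of $\pi$ to $W$, and that $G_{B-B'}=G_B-G_{B'}$.

\begin{lemma}\label{lem:dual}
Let $Z$ be the closure of the image of
$$\zeta\colon\Lambda\dashrightarrow T,\qquad \zeta(y,x)=h_B(x)/y .$$
Then $\defect(X)=m-1-\dim Z$. If $f$ is a general tangent form and $\Gamma\subset\C^n$ is the cone over its contact locus, then $p\mapsto(\pi(p),fp)$ identifies a dense open subset of $\Gamma$ with the fibre of $\zeta$ over $\pi(f)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dominant} and (H), a general $f$ in (\ref{eq:tangent}) has no zero coordinate, and $\pi(f)=\zeta(y,x)$. The cone over $X^\vee$ is $T_A$-stable, so it is the closure of $\pi^{-1}(Z)$ and has codimension $m-\dim Z$. The inverse of the stated map is $(y,x)\mapsto x/f$.
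\end{proof}

In particular, $\gamma$ maps a general fibre of $\zeta$ isomorphically onto an open subset of the {\em linear} space $\Pi=f\Gamma\subset W$. Taking $Y$ to be a point and comparing with (\ref{eq:toric}), we also see that $\lambda(B')$ is the generic rank of $G_{B'}$.

\begin{definition}
A {\em Cayley decomposition} is a partition $\{1,\dots,n\}=I_0\cup\dots\cup I_r$ into nonempty sets such that each $B_j=\{b_i:i\in I_j\}$ has sum $\fs(B_j)=0$. Equivalently, $T_A$ contains the torus that scales the $r+1$ groups of coordinates independently. Let $e(I)$ be the dimension of the projection of $\hat X$ to $\C^I$. We put
$$c=\sum_{j=0}^r e(I_j^{\,c})-r\dim\hat X,\qquad \theta(X)=\max\,(r-c),$$
where $I^c$ is the complement of $I$ and the maximum is over all Cayley decompositions.
\end{definition}

Let $y$ be general, $N=N_y$, and let $N_j$ be the projection of $N$ to $\C^{I_j}$. The kernel of this projection has dimension $|I_j^c|-e(I_j^c)$, and $\dim N=n-\dim\hat X=m-\kappa$. Hence
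\begin{equation}\label{eq:c}
c=\sum_j\dim N_j-\dim N,\qquad \dim N_j=\dim(L(B_j)+\ft_y)-\kappa .
\end{equation}
For $\kappa=0$ this is the number $c$ of \cite{FI,CD}.

The next two lemmas do not use (H). As in \cite{FI}, the idea is to read a Cayley decomposition off the contact locus. We let $\xi\in\C^{r+1}$ act on $\C^n$ by scaling the $j$-th group of coordinates by $\xi_j$.

\begin{lemma}\label{lem:Xi}
Fix a Cayley decomposition. For general $x\in N$, the space
$$\Xi=\{\xi\in\C^{r+1}:\xi x\in N\}$$
has dimension at least $r+1-c$. Equality holds if some $\xi\in\Xi$ has pairwise distinct entries.
\end{lemma}

\begin{proof}
Let $N^+=N+\C^{r+1}x\subset\bigoplus_jN_j$. Then $\dim\Xi=r+1-\dim N^+/N$, which gives the inequality by (\ref{eq:c}).

Let $\xi\in\Xi$ have distinct entries. The dimension of $\Xi$ is constant near $x$, so $\xi$ extends to a holomorphic function with $\xi(x')x'\in N$ for all $x'\in N$ near $x$. Differentiating in the direction $v\in N$ gives $\xi v\in N^+$. Therefore $\xi N^+\subset N^+$. It follows that $N^+$ is the direct sum of its projections to the eigenspaces $\C^{I_j}$ of $\xi$, that is, $N^+=\bigoplus_jN_j$.
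\end{proof}

\begin{lemma}\label{lem:linear}
Let $p\in\hat X$ be general, let $f$ be a general tangent form at $p$, and let $\Gamma$ be the cone over its contact locus. The largest dimension of a linear space $\Gamma'$ with $p\in\Gamma'\subset\Gamma\cap\overline{T_Ap}$ is $\theta(X)+1$.
\end{lemma}

\begin{proof}
Write $f=x/p$. We may assume that $x$ is general in the sense of Lemma~\ref{lem:Xi} for each of the finitely many Cayley decompositions. Given one of them, a vector $\xi$ with nonzero entries lies in $T_A$, and by (\ref{eq:tangent}) the form $f$ is tangent at $\xi p$ exactly when $\xi\in\Xi$. So $\Xi p$ is a space of the required kind, of dimension at least $r+1-c$.

Conversely, given $\Gamma'$, group together the coordinates that are proportional on $\Gamma'$. This gives a partition $I_0,\dots,I_r$ and pairwise non-proportional linear forms $\ell_0,\dots,\ell_r$ on $\Gamma'$. The map $\pi$ is constant on $\Gamma'$, and up to a constant it equals $\prod_j\ell_j^{\fs(B_j)}$. By unique factorization all $\fs(B_j)$ vanish, so we have a Cayley decomposition. Now $\Gamma'\subset\Xi p$, and a general point of $\Gamma'$ corresponds to a $\xi$ with distinct entries. By Lemma~\ref{lem:Xi}, $\dim\Gamma'\le r+1-c$.
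\end{proof}

We say that $X$ has {\em vertical contact} if a general contact locus lies in an orbit closure, that is, if $\pi$ is constant on $\Gamma$.

\begin{theorem}\label{th:vertical}
\begin{enumerate}
\item[i)] If $X$ has vertical contact, in particular if $Y$ is not uniruled, then $\defect(X)=\theta(X)$. This does not require {\rm(H)}.
\item[ii)] Under {\rm(H)}, and with $p,\Gamma$ as in Lemma~\ref{lem:linear}, the intersection $\Gamma\cap T_Ap$ coincides near $p$ with a linear space of dimension $\theta(X)+1$. Consequently, as asserted by (\ref{eq:main1}),
$$\theta(X)\le\defect(X)\le\theta(X)+\kappa .$$
\end{enumerate}
\end{theorem}

\begin{proof}
The first item follows from Lemma~\ref{lem:linear}, since the images of the linear spaces $\Gamma$ cover a dense subset of $Y$.

For the second, $\gamma$ is \'etale at $(y,x)=(\pi(p),fp)$. So near this point $\Lambda$ is the graph of a holomorphic map $x'\mapsto y(x')$, and $y(x')=y$ if and only if $x'\in N_y$. By Lemma~\ref{lem:dual}, multiplication by $f$ then identifies $\Gamma\cap T_Ap$, near $p$, with the linear space $\Pi\cap N_y$. Its dimension is $\theta(X)+1$ by Lemma~\ref{lem:linear}, and its codimension in $\Pi$ is at most $\codim_WN_y=\kappa$.
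\end{proof}

The proof shows that $X$ has vertical contact if and only if $\Pi\subset N_y$. We end the section by evaluating $\theta(X)$ in the two situations needed below.

\begin{lemma}\label{lem:theta}
Let $V\subset\ft$ be a subspace with $\dim V>\kappa$. Suppose that for general $y$ and every subspace $U$ spanned by vectors of $B$,
\begin{equation}\label{eq:genpos}
\dim(U+\ft_y)=\min\{\dim U+\kappa,\ \dim(U+V)\}.
\end{equation}
Then $\theta(X)=m-1-\min\{\lambda(B)+\kappa,\ \mu(B,V)\}$.
\end{lemma}

\begin{proof}
Write $U_j=L(B_j)$. By (\ref{eq:c}) and (\ref{eq:genpos}), $m-1-\theta(X)$ is the minimum over Cayley decompositions of
\begin{equation}\label{eq:cost}
\kappa+\sum_j\min\{\dim U_j-1,\ \dim(U_j+V)-\kappa-1\}.
\end{equation}
Using the first entry for every $j$ bounds this minimum by $\lambda(B)+\kappa$, by (\ref{eq:FI}). Using the second entry for $j=0$ only bounds it by each term of (\ref{eq:mu}) with $B_0\neq\emptyset$. The terms with $B_0=\emptyset$ are at least $\lambda(B)+\kappa$.

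Conversely, let $J$ be the set of indices for which the second entry is smaller. If $J=\emptyset$, then (\ref{eq:cost}) is at least $\lambda(B)+\kappa$. Otherwise $\dim V\ge\kappa+1$ gives
\begin{align*}
\dim\Big(V+\sum_{j\in J}U_j\Big)-1&\le\sum_{j\in J}\dim(U_j+V)-(|J|-1)(\kappa+1)-1\\
&=\kappa+\sum_{j\in J}\big(\dim(U_j+V)-\kappa-1\big).
\end{align*}
Merging the parts indexed by $J$ into the distinguished part, we see that (\ref{eq:cost}) is at least $\mu(B,V)$.
\end{proof}

\section{Complexity One: Proof of (\ref{eq:main2})}\label{sec:curve}

In this section $Y$ is a curve, of any genus and with any singularities. By (H) it is not a coset of a subtorus.

Let $C$ be the smooth complete model of $Y$, and consider the $\ft$-valued differential $\tau=dy/y$ on $C$. It has a simple pole at each point $q\in C$ not lying over $Y$, with residue $c_q=\operatorname{ord}_q(y)\in\Z^m\setminus\{0\}$. We set
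$$B_Y=\{c_q\},\qquad V=L(B_Y).$$
The $c_q$ have sum zero. A character of $T$ is constant on $Y$ exactly when it annihilates them, so $V$ is also the span of the lines $\ft_y$. By (H), $\dim V\ge2$, and (\ref{eq:genpos}) holds with $\kappa=1$. The form $\tau$ defines the {\em logarithmic Gauss map} $C\to\CP(V)$.

Let $k=\deg\gamma$ and fix a general $x\in W$. Apart from zeros that do not depend on $x$, the form $\langle\tau,x\rangle$ has $k$ simple zeros $y_1(x),\dots,y_k(x)\in Y_{\rm sm}$. Let $\tau_i$ span $\ft_{y_i}$ and let $R_i\colon W\to\ft$ be the logarithmic differential of $x\mapsto y_i(x)$. It has image $\C\tau_i$ and kernel $\tau_i^\perp$. Each $(y_i,x)$ is a general point of $\Lambda$, so
\begin{equation}\label{eq:rankZ}
\dim Z=\rank(G_B-R_i),\qquad i=1,\dots,k .
\end{equation}

\begin{lemma}\label{lem:weil}
$R_1+\dots+R_k=G_{B_Y}$.
\end{lemma}

\begin{proof}
Fix a second general vector $x'$. The rational function $u=\langle\tau,x\rangle/\langle\tau,x'\rangle$ has divisor $\sum_iy_i(x)-\sum_iy_i(x')$, and $u(q)=\langle c_q,x\rangle/\langle c_q,x'\rangle$ at each pole $q$ of $\tau$. Weil reciprocity, applied to $u$ and to each coordinate of $T$, yields
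$$\frac{y_1(x)\cdots y_k(x)}{y_1(x')\cdots y_k(x')}=\frac{h_{B_Y}(x)}{h_{B_Y}(x')}.$$
Now take the logarithmic differential in $x$.
\end{proof}

The key point is that a line in a contact locus which moves one of the $y_i$ must leave all the others fixed.

\begin{proposition}\label{prop:horizontal}
Suppose that $X$ does not have vertical contact. Then
$$\lambda(B-B_Y)=\lambda(B)-k,$$
and the logarithmic Gauss map is an isomorphism of $C$ onto a rational normal curve of degree $k$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the linear space attached to the fibre of $\zeta$ through $(y_1,x)$, and let $z=\zeta(y_1,x)$. By hypothesis there is $\xi_1\in\Pi$ with $\langle\tau_1,\xi_1\rangle\neq0$. By Lemma~\ref{lem:dual},
$$y(s)=h_B(x+s\xi_1)/z$$
defines a map $\CP^1\to C$ with $y(0)=y_1$, and $x+s\xi_1\in N_{y(s)}$ for general $s$. Hence the rational function
$$g=-\langle\tau,x\rangle/\langle\tau,\xi_1\rangle$$
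on $C$ satisfies $g(y(s))=s$. So $g$ has degree one, and $y_1$ is its only zero. Its numerator vanishes at $y_2,\dots,y_k$, and therefore so does its denominator.

We may argue in the same way at each $(y_i,x)$. We obtain $\xi_1,\dots,\xi_k\in W$ with
\begin{equation}\label{eq:xi}
\langle\tau_j,\xi_i\rangle\neq0\iff i=j,\qquad\qquad G_B\,\xi_i=R_i\,\xi_i .
\end{equation}
The second relation holds because $\zeta$ is constant along the fibre.

By (\ref{eq:xi}) and Lemma~\ref{lem:weil}, each $\xi_i$ lies in the kernel of $G_{B-B_Y}=G_B-\sum_jR_j$. Also each $\tau_i$ lies in the image of the symmetric map $G_B$. So $\ker G_B$ is annihilated by all the $\tau_i$, and it too lies in $\ker G_{B-B_Y}$. Pairing with the $\tau_j$ shows that the $\xi_i$ are independent modulo $\ker G_B$. Thus $\lambda(B-B_Y)\le\lambda(B)-k$. The reverse inequality holds because $\sum_jR_j$ has rank at most $k$.

Finally, (\ref{eq:xi}) shows that $\tau_1,\dots,\tau_k$ are independent. They lie in the hyperplane $V\cap x^\perp$ of $V$, so $\dim\CP(V)\ge k$. The Gauss map is given by a linear system of degree $k$ and its image spans $\CP(V)$. Hence $\dim\CP(V)=k$ and the system is the complete one on $C\cong\CP^1$.
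\end{proof}

We can now prove (\ref{eq:main2}). Recall from \cite{FI,CD} that the partitions attaining the minimum in (\ref{eq:FI}) all refine one of them, the {\em FI-decomposition} of $B$.

\begin{theorem}\label{th:curve}
Let $X$ have complexity one and satisfy {\rm(H)}. Then
$$\defect(X)=m-1-\min\big\{\lambda(B)+1,\ \mu(B,L(B_Y)),\ \lambda(B-B_Y)+k-1\big\}.$$
More precisely:
\begin{enumerate}
\item[i)] If $\lambda(B-B_Y)=\lambda(B)-k$, then $\defect(X)=\defect(X_A)+1$, and the logarithmic Gauss map identifies $C$ with a rational normal curve.
\item[ii)] Otherwise $X$ has vertical contact. In this case $\defect(X)=\defect(X_A)$ if $B_Y$ lies in the span of a single part of the FI-decomposition of $B$, and $\defect(X)=\defect(X_A)-1$ if it does not.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\lambda=\lambda(B)$ and $\mu=\mu(B,V)$. By Theorem~\ref{th:vertical} and Lemmas~\ref{lem:dual} and~\ref{lem:theta},
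\begin{equation}\label{eq:b1}
\dim Z\le\min\{\lambda+1,\mu\},
\end{equation}
with equality in the case of vertical contact. By (\ref{eq:rankZ}) and Lemma~\ref{lem:weil},
\begin{equation}\label{eq:b2}
\lambda-1\le\dim Z=\rank(G_{B-B_Y}+R_2+\dots+R_k)\le\lambda(B-B_Y)+k-1 .
\end{equation}
If the contact is not vertical, the two ends of (\ref{eq:b2}) agree by Proposition~\ref{prop:horizontal}. So one of the two upper bounds is always attained, which proves the formula.

Comparing (\ref{eq:FI}) with (\ref{eq:mu}) gives $\mu\ge\lambda$. Equality holds exactly when $V$ lies in the span of a part of a minimizing partition, or equivalently of a part of the FI-decomposition.

In case i), (\ref{eq:b2}) gives $\dim Z=\lambda-1$. Then (\ref{eq:b1}) is strict, the contact is not vertical, and Proposition~\ref{prop:horizontal} applies. In case ii) the same proposition shows that the contact is vertical, so $\dim Z=\min\{\lambda+1,\mu\}$. We conclude by (\ref{eq:toric}).
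\end{proof}

\begin{example}\label{ex:rnc}
Let $2\le m<n$ and choose distinct rational numbers $z_1,\dots,z_n$. Choose nonzero rational numbers $w_i$ such that the vectors
$$b_i=w_i(1,z_i,\dots,z_i^{m-1})$$
have sum zero, and regard them in the lattice they generate. Let $X$ be swept out by the $T_A$-translates of the line $(s-z_1:\dots:s-z_n)$. View $x\in W$ as a polynomial of degree less than $m$. Since $\sum_iw_iP(z_i)=0$ whenever $\deg P<m$, we have
$$\langle\tau,x\rangle=\sum_i\frac{w_i\,x(z_i)}{s-z_i}\,ds=x(s)\sum_i\frac{w_i}{s-z_i}\,ds .$$
So the Gauss map is $s\mapsto(1:s:\dots:s^{m-1})$, and $k=m-1$, $B_Y=B$. The $\tau_i$ are independent, so $\lambda(B)=m-1$ by Lemma~\ref{lem:weil}, whereas $\lambda(B-B_Y)=0$. Thus
$$\defect(X_A)=0,\qquad\defect(X)=1 .$$
If $n\le2m+1$, then $A$ has no nontrivial Cayley decomposition, because any $m$ of the $b_i$ are independent. The case $a_i=(1,z_i)$, with $z_i\in\Z$, is the tangent surface of a monomial curve.
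\end{example}

\begin{example}
Perazzo's cubic $x_0u^2+x_1uv+x_2v^2=0$ in $\CP^4$ has complexity one. Here $T=(\C^*)^3/\C^*$ and $Y$ is a line, so $k=1$ and $B_Y=\{e_0,e_1,e_2\}\subset\Z^3/\Z(1,1,1)$. The Gale dual consists of $B_Y$ and the two opposite vectors $(2,1,0)$ and $(0,1,2)$. Hence $\lambda(B-B_Y)=0$, and we recover the classical value $\defect(X)=1$.
\end{example}

\section{Linear Quotients: Proof of (\ref{eq:main3})}\label{sec:linear}

We now let $\kappa\ge1$ be arbitrary. Let $\Delta=\{\delta_0,\dots,\delta_N\}\subset\Z^m$ have sum zero and rank $N>\kappa$. The homomorphism
$$\varphi\colon(\C^*)^{N+1}/\C^*\to T,\qquad\varphi(v)=\prod_iv_i^{\,\delta_i},$$
has finite kernel. Let $K\subset\C^{N+1}$ be a subspace of dimension $\kappa+1$ in {\em general position}, by which we mean only that none of its Pl\"ucker coordinates vanishes. Let $K^\circ$ be the part of $\CP(K)$ in the torus. In this section
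$$Y=\varphi(K^\circ).$$

A diagonal matrix preserving $K$ is scalar, because the matroid of $K$ is connected. It follows that $K^\circ\to Y$ is birational and that $Y$ has finite stabilizer. The orthogonal space $K^\perp$ is again in general position, of dimension $\kappa'+1$ with $\kappa'=N-1-\kappa$.

\begin{lemma}\label{lem:genpos}
Condition (\ref{eq:genpos}) holds with $V=L(\Delta)$, for any given subspace $U$. Moreover $\mu(\Delta-B,V)=\mu(B,V)$.
\end{lemma}

\begin{proof}
The inequality $\le$ in (\ref{eq:genpos}) follows from $\ft_y\subset V$. For any set $I$ of $\kappa$ indices there is a point of $\CP(K)$ at which exactly the $v_i$ with $i\in I$ vanish, and these are local coordinates there. As we approach that point, $\ft_y$ tends to the span of the $\delta_i$, $i\in I$. Choosing $I$ to maximize the rank of these vectors modulo $U$ gives the reverse inequality.

Consider a partition of $\Delta-B$ as in (\ref{eq:mu}). If a part $B_j$ with $j\ge1$ contains some $\delta_i$, then merging it into $B_0$ raises $\dim(V+L(B_0))$ by at most $\dim L(B_j)-1$. So we may restrict to partitions with $\Delta\subset B_0$. These correspond to the partitions of $B$, and give the same values.
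\end{proof}

\begin{theorem}\label{th:linear}
Let $A$ be non-pyramidal and $Y=\varphi(K^\circ)$ as above. Then, as asserted by (\ref{eq:main3}),
$$\defect(X)=m-1-\min\big\{\lambda(B)+\kappa,\ \mu(B,L(\Delta)),\ \lambda(B-\Delta)+\kappa'\big\}.$$
\end{theorem}

\begin{proof}
Let $X'$ be the variety with Gale dual $\Delta-B$ and quotient $Y'=\varphi((K^\perp)^\circ)$. It satisfies (H), and we mark the objects attached to it with a prime.

For $v\in K^\circ$, the condition $x\in N_{\varphi(v)}$ says that the vector $v'$ defined by
\begin{equation}\label{eq:had}
v_i\,v_i'=\langle\delta_i,x\rangle,\qquad i=0,\dots,N,
\end{equation}
lies in $K^\perp$. This is symmetric in $v$ and $v'$, so $(\varphi(v),x)\mapsto(\varphi(v'),x)$ is a birational map from $\Lambda$ to $\Lambda'$. By (\ref{eq:had}), $\varphi(v)\varphi(v')=h_\Delta(x)$, and $h_Bh_{\Delta-B}$ is a constant multiple of $h_\Delta$. So the product $\zeta\zeta'$ is constant. The two maps therefore have the same general fibres, and $\defect(X)=\defect(X')$.

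We claim that $X$ or $X'$ has vertical contact. Along a general fibre, $v$ and $v'$ define rational maps from $\CP(\Pi)$ to $\CP(K)$ and $\CP(K^\perp)$. If both were non-constant, they would restrict on a general line to morphisms of degrees $e,e'\ge1$. A nonzero vector of $K$ has at most $\kappa$ zero coordinates, and one of $K^\perp$ has at most $\kappa'$. As $\kappa+\kappa'<N+1$, the products $v_iv_i'$ have no common zero, so they define a morphism of degree $e+e'\ge2$. But by (\ref{eq:had}) this morphism is given by linear forms in $x$. This proves the claim.

By Theorem~\ref{th:vertical} we get $\defect(X)=\max\{\theta(X),\theta(X')\}$. Both numbers are given by Lemmas~\ref{lem:theta} and~\ref{lem:genpos}; for $X'$ we apply the latter to $K^\perp$, condition (\ref{eq:genpos}) being trivial if $\kappa'=0$. Since $\lambda(\Delta-B)=\lambda(B-\Delta)$, the formula follows.
\end{proof}

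\begin{example}
General position cannot be dropped. The Grassmannian $G(2,5)\subset\CP^9$ has complexity two and defect two. Its quotient is $M_{0,5}$, the complement of the six lines joining four points in a plane, so $m=N=5$ and $\kappa=\kappa'=2$. Here $\mu(B,L(\Delta))=4$. The ten Gale vectors are pairwise independent and $\Delta$ has only six elements, so $\lambda(B)$ and $\lambda(B-\Delta)$ are positive. The right-hand side of (\ref{eq:main3}) is therefore at most one.
\end{example}

\section{Consequences of Theorems~\ref{th:vertical} and~\ref{th:curve}}\label{sec:appl}

\subsection{Curve summands of discriminants}

Let $A$ be non-pyramidal and non-defective, with $m\ge2$. The closure $D\subset T$ of the image of $h_B$ is the reduced $A$-discriminant hypersurface, and its conormal direction at a general point $h_B(x)$ is $x$ \cite{Ka}. Schreieder \cite{Sc} showed that an irreducible theta divisor with a curve summand comes from a Jacobian. The following is an analogue for $D$.

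\begin{corollary}
Let $Y\subset T$ be an irreducible curve. Then $D=\overline{Y\cdot Z_0}$ for some irreducible $Z_0$ of dimension $m-2$ if and only if $Y$ is not a coset of a subtorus and $\lambda(B-B_Y)=m-1-k$. In that case $Y$ is rational and the vectors of $B_Y$ define points on a rational normal curve of degree $k$.
\end{corollary}

\begin{proof}
Suppose that $D=\overline{Y\cdot Z_0}$. The conormal directions of $D$ span $W$, so $Y$ is not a coset. For general $x$ we can write $h_B(x)=yz$ with $y\in Y_{\rm sm}$ and $z\in Z_0$, and then $x\in N_y$. Such points $(y,x)$ are dense in $\Lambda$, so $Z\subset Z_0$ and $\dim Z\le m-2$. We are thus in case i) of Theorem~\ref{th:curve}, and the points $[c_q]$ lie on the image of the Gauss map.

Conversely, in that case $\dim Z=m-2$. The inclusion $D\subset\overline{Y\cdot Z}$ is then an equality by dimension.
\end{proof}

For instance, if $B$ is as in Example~\ref{ex:rnc}, then the identity in the proof of Lemma~\ref{lem:weil} shows that $D$ is a translate of the closure of the product of $m-1$ copies of $Y$.

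\subsection{Horospherical varieties}

Let $G$ be a connected reductive group and $\Omega$ a finite set of dominant weights, with highest weight vectors $v_\omega\in V_\omega$. Let $X_\Omega\subset\CP(\bigoplus V_\omega)$ be the closure of the $G$-orbit of $[\sum v_\omega]$. For $I\subset\Omega$, let $P_I$ be the common stabilizer of the lines $\C v_\omega$, $\omega\in I$, and put
$$e(I)=\rank\{(1,\omega):\omega\in I\}+\dim G/P_I .$$

\begin{corollary}
Suppose that $\max_{\omega\in\Omega}\langle\omega,\alpha^\vee\rangle\neq1$ for every simple root $\alpha$. Then
$$\defect(X_\Omega)=\max\Big\{r+r\,e(\Omega)-\sum_{j=0}^re(\Omega\setminus\Omega_j)\Big\},$$
over the Cayley decompositions $\Omega_0\cup\dots\cup\Omega_r$ of the configuration $\{(1,\omega):\omega\in\Omega\}$.
\end{corollary}

\begin{proof}
Let a maximal torus of $\C^*\times G$ act on each $V_\omega$ by the scalar $(1,\omega)$. This action commutes with $G$ and preserves $X_\Omega$. Its orbits in the open $G$-orbit are the fibres of the map to $G/P_\Omega$. The projection of the cone over $X_\Omega$ to $\bigoplus_{\omega\in I}V_\omega$ has dimension $e(I)$.

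A general line in a general contact locus gives a map $\CP^1\to G/P_\Omega$. Its class is $\sum n_\alpha\alpha^\vee$ with integers $n_\alpha\ge0$, the sum being over the simple roots not orthogonal to $\Omega$. Its composition with each map to $\CP(V_\omega)$ is a linear projection of the line, so $\sum n_\alpha\langle\omega,\alpha^\vee\rangle\le1$ for all $\omega\in\Omega$. The hypothesis forces every $n_\alpha$ to vanish. So $X_\Omega$ has vertical contact, and Theorem~\ref{th:vertical}~i) applies.
\end{proof}

When $G$ is a torus the hypothesis is empty, and this is the formula of Furukawa and Ito.

\end{document}
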